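\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\git}{/\!\!/}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}

\title{Descent of log canonical singularities in positive characteristic}
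\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, singularities of klt type descend to reductive quotients and to pure subrings. We study this descent problem in characteristic $p>0$. We prove that every quotient of a smooth affine variety by a geometrically reductive group scheme is the $\Gm$-quotient of a terminal variety. In particular, for every $p$, torus quotients of terminal singularities and bases of terminal Mori fibre spaces need not be log canonical. On the other hand, we prove that log canonicity descends along faithfully flat morphisms, in every dimension. The proofs do not use resolution of singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$. A ring map $R\to T$ is \emph{pure} if it stays injective after tensoring with any $R$-module. There are two basic kinds of examples: direct summands, such as invariants of linearly reductive groups, and faithfully flat maps. We ask whether the singularities of the minimal model program descend along them.

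\begin{situation}\label{sit:descent}
Let $f:Y\to X$ be a morphism of normal varieties. Assume that $K_X$ is $\mathbb{Q}$-Cartier. Let $\Delta\geq0$ be a $\mathbb{Q}$-divisor on $Y$ such that $K_Y+\Delta$ is $\mathbb{Q}$-Cartier and $(Y,\Delta)$ is log canonical.
\end{situation}

\subsection{The descent problem}
Suppose that $f$ is induced by a pure ring map. Must $X$ be log canonical, and must it be klt when $(Y,\Delta)$ is klt?

In characteristic zero, Boutot \cite{Bou87} proved that rational singularities descend to pure subrings. For klt singularities, Schoutens \cite{Sch05} treated $\mathbb{Q}$-Gorenstein rings, Braun--Greb--Langlois--Moraga \cite{BGLM24} treated reductive quotients, and Zhuang \cite{Zhu24} treated all pure subrings. A related fact is that the base of a klt Mori fibre space is of klt type \cite{Fuj99,Amb05}. In characteristic $p$, strong $F$-regularity descends to direct summands \cite{HH89}. Klt singularities need not be $F$-regular, so this leaves the question unanswered, even for quotients by a torus.

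\subsection{Current state}
Quotients by groups that are not linearly reductive can be badly singular. Yasuda \cite{Yas14,Yas19} determined which linear quotients by $\mathbb{Z}/p$ are log canonical, canonical or terminal, and Posva \cite{Pos} studied quotients by $\alpha_p$. Tanaka \cite{Tan20} constructed klt Mori fibre spaces with non-klt base in characteristics $2$ and $3$.

Yasuda's work is the closest to ours. His criterion shows that a linear $\mathbb{Z}/p$-quotient becomes terminal when enough Jordan blocks are added. By scaling the added blocks, one can already extract from it a torus quotient of a terminal variety that is not log canonical, for $p\geq5$. Our first theorem shows that the same thing happens for all geometrically reductive group schemes and for all actions on smooth affine varieties, linear or not. Its proof does not use motivic integration. We know of no earlier descent theorem for log canonicity along arbitrary flat morphisms in characteristic $p$.

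Resolution of singularities in positive characteristic has recently been announced (see the report \cite{Rep26}). Nothing below depends on it.

\subsection{Main results and layout}
We call an affine group scheme $G$ of finite type \emph{geometrically reductive} if $G^\circ_{\mathrm{red}}$ is reductive. Reductive groups and finite group schemes are examples.

\begin{theorem*}[Theorem \ref{thm:universal}]
Let a geometrically reductive group scheme $G$ act on a smooth affine variety $S$. Then there is a finitely generated normal graded domain $A=\bigoplus_{i\geq0}A_i$ with $A_0=\cO(S)^G$, such that $Y=\Spec A$ is terminal and $K_Y\sim0$. In particular $Y\git\Gm=S\git G$.
\end{theorem*}

The theorem and the construction behind it have three consequences, valid for every $p$.
\begin{itemize}
\item Every connected reductive group of positive dimension acts on a terminal affine variety whose quotient is not log canonical (Corollary \ref{cor:noBoutot}).
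\item There is a terminal Mori fibre space whose base is not log canonical, and which is a projective bundle away from one point of the base (Corollary \ref{cor:MFS}).
\item If $G\subseteq\mathrm{GL}(V)$ is a finite group scheme, or $G\subseteq\mathrm{SL}(V)$ is a reductive group, then $V^{\oplus N}\git G$ is terminal for $N\gg0$ (Corollary \ref{cor:vectors}).
\end{itemize}

For flat maps the answer is positive. There is no assumption on the fibres, and $f$ may be inseparable.

\begin{theorem*}[Theorem \ref{thm:flat}]
In Situation \ref{sit:descent}, assume that $f$ is faithfully flat. Then $X$ is log canonical, and $\lct(X;\mathfrak{a})\geq\lct(Y,\Delta;\mathfrak{a}\cO_Y)$ for every non-zero coherent ideal $\mathfrak{a}\subseteq\cO_X$. If $(Y,\Delta)$ is klt and has a log resolution, then $X$ is klt.
\end{theorem*}

Section \ref{sec:prelim} expresses log discrepancies through differential forms and $p^{-e}$-linear maps. Section \ref{sec:main} deduces the theorems from two propositions. The first, proved in Section \ref{sec:vectors}, says that a quotient becomes terminal after adding enough vectors. The second, proved in Section \ref{sec:lifting}, lifts a divisor along a flat map with arbitrarily small loss in log discrepancy. An approximation lemma for valuations is proved in the appendix.

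\subsection{A working example}
The following surface is used in both counterexamples. Its log discrepancy is computed in Example \ref{ex:notlc}.

\begin{example}\label{ex:surface}
Let $\alpha_p=\Spec\Bbbk[\epsilon]/(\epsilon^p)$ act on $\mathbb{A}^2$ by
\[
\epsilon.(s,t)=(s+\epsilon t^{2p},\;t-\epsilon s^{2p}).
\]
The action is free away from the origin. The functions $a=s^p$, $b=t^p$ and $c=s^{2p+1}+t^{2p+1}$ are invariant, and they generate the coordinate ring of
\[
Z:=\{c^p=a^{2p+1}+b^{2p+1}\}\subseteq\mathbb{A}^3.
\]
This hypersurface is singular only at the origin, so it is normal. The extension $\cO(Z)\subseteq\Bbbk[s,t]$ is finite of degree $p$, and the action is non-trivial. Hence $Z=\mathbb{A}^2/\alpha_p$.
\end{example}

\subsection*{Convention}
Varieties are integral and separated of finite type over $\Bbbk$. Valuations are real valued and trivial on $\Bbbk$. A valuation is \emph{divisorial} if it has the form $\lambda\ord_E$, where $E$ is a prime divisor on a normal model and $\lambda\geq0$. Thus the trivial valuation counts as divisorial. Seminorms on rings are ultrametric and submultiplicative. For singularities of pairs we follow \cite{Kol13}; discrepancies are taken over all normal birational models.

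\section{Preliminaries}\label{sec:prelim}

Let $L$ be a function field of dimension $d\geq1$ over $\Bbbk$. A \emph{$p$-basis} of $L$ is a tuple $x=(x_1,\dots,x_d)$ with $\mathrm{d}x_1\wedge\dots\wedge\mathrm{d}x_d\neq0$. Equivalently, it is a separating transcendence basis. We write
\[
\dlog x:=\frac{\mathrm{d}x_1}{x_1}\wedge\dots\wedge\frac{\mathrm{d}x_d}{x_d}.
\]

\subsection{Log discrepancies}
The next definition is Temkin's K\"ahler seminorm \cite{Tem16}, written additively.

\begin{definition}
For $0\neq\sigma\in(\Omega^d_{L/\Bbbk})^{\otimes r}$ and a valuation $w$ on $L$, put
\[
A_\sigma(w):=\sup_x\ \frac1r\,w\Big(\frac{\sigma}{(\dlog x)^r}\Big)\in(-\infty,+\infty],
\]
where $x$ runs over all $p$-bases.
\end{definition}

If $\sigma'$ is a non-zero $r'$-canonical form, then
\begin{equation}\label{eq:change}
A_\sigma(w)=A_{\sigma'}(w)+\frac{1}{rr'}\,w\big(\sigma^{r'}/\sigma'^{\,r}\big).
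\end{equation}

Let $E$ be a prime divisor on a normal model. Call $x$ \emph{adapted to $E$} if $x_1$ is a uniformiser and $x_2,\dots,x_d$ lift a $p$-basis of $\Bbbk(E)$. The form $\dlog x$ always has at most a simple pole along $E$, and it has a simple pole when $x$ is adapted. So the supremum is attained at adapted bases, and
\[
A_\sigma(\ord_E)=1+\tfrac1r\ord_E(\sigma).
\]
If $\dv\sigma=-r\Delta$ on a normal variety $Y$ and $E$ has a centre on $Y$, this is the usual log discrepancy $A_{Y,\Delta}(E)$. For a log canonical pair and a non-zero coherent ideal $\mathfrak{b}$, the threshold $\lct(Y,\Delta;\mathfrak{b})$ is the supremum of all $\gamma\geq0$ such that $A_{Y,\Delta}(E)\geq\gamma\ord_E(\mathfrak{b})$ for every divisor $E$ over $Y$.

\begin{example}\label{ex:notlc}
Grade $\cO(Z)$ by $\deg a=\deg b=p$ and $\deg c=2p+1$. The canonical module is generated by $\sigma=\mathrm{d}a\wedge\mathrm{d}c/b^{2p}$, which has degree $3p+1-2p^2$. The grading defines a valuation $\ord_E$, whose residue field is the field of homogeneous fractions of degree zero. Choose an adapted basis $x$ consisting of homogeneous fractions. Then $\dlog x$ has degree zero, so
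\[
A_Z(E)=3p+1-2p^2<0.
\]
Thus $Z$ is not log canonical. Since $K_Z$ is Cartier, no pair $(Z,\Delta)$ with $\Delta\geq0$ is log canonical.
\end{example}

\subsection{The Cartier operator}
Let $q=p^e$ with $e\geq1$. An additive map $\varphi$ is \emph{$q^{-1}$-linear} if $\varphi(s^qt)=s\varphi(t)$ for all $s,t$. Given a $p$-basis $x$, each $t\in L$ has a unique expansion
\begin{equation}\label{eq:expansion}
t=\sum_{\alpha\in\{0,\dots,q-1\}^d}t_\alpha^q\,x^\alpha .
\end{equation}
Put $C_x(t):=t_0$. Every non-zero $q^{-1}$-linear map $\varphi:L\to L$ has the form $\varphi(t)=C_x(gt)$ for a unique $g\in L^\times$. Define
\[
\eta_\varphi:=g^{-1}(\dlog x)^{q-1}.
\]
The $e$-th iterate of the Cartier operator sends $t\dlog x$ to $C_x(t)\dlog x$, so $\eta_\varphi$ does not depend on $x$. We use the following standard facts (see \cite[\S1.3]{BK05} and \cite{BS13}). Here $R$ is the coordinate ring of a normal affine model of $L$.
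\begin{itemize}
\item The map $\varphi\mapsto\eta_\varphi$ is a bijection onto the non-zero $(q-1)$-canonical forms.
\item We have $\varphi(R)\subseteq R$ if and only if $\dv\eta_\varphi\leq0$ on $\Spec R$.
\item If $R$ is regular and $\dv\eta_\varphi=0$, then for each $j\geq1$ every $q^{-j}$-linear map $R\to R$ has the form $t\mapsto\varphi^j(st)$ with $s\in R$.
\end{itemize}

The following relation with log discrepancies is the starting point of Canton \cite{Can20}.

\begin{lemma}\label{lem:cartier}
Let $\varphi:L\to L$ be a non-zero $q^{-1}$-linear map, let $w$ be a valuation, and let $\mu\in\mathbb{R}$. Consider the conditions:
\begin{itemize}
\item[(i)] $q\,w(\varphi(t))\geq w(t)-(q-1)\mu$ for all $t\in L$;
\item[(ii)] $A_{\eta_\varphi}(w)\leq\mu$.
\end{itemize}
Then (i) implies (ii). If $w$ is divisorial, then (ii) implies (i).
\end{lemma}
\begin{proof}
For a $p$-basis $x$, write $\varphi(t)=C_x(gt)$. Then $\varphi(g^{-1})=1$. So (i) gives $w(g^{-1})\leq(q-1)\mu$ for every $x$, which is (ii).

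Now let $w=\lambda\ord_E$ satisfy (ii), and take $x$ adapted to $E$. In \eqref{eq:expansion}, terms with different $\alpha_1$ have different orders modulo $q$. Terms with the same $\alpha_1$ have no cancellation in leading order, because $x_2,\dots,x_d$ reduce to a $p$-basis. Hence $w(t)$ is the minimum of the values of the terms, and $q\,w(C_x(t))\geq w(t)$. Therefore
\[
q\,w(\varphi(t))\geq w(t)-w(g^{-1})\geq w(t)-(q-1)\mu.\qedhere
\]
\end{proof}

\section{Main theorems}\label{sec:main}

This section uses Proposition \ref{prop:terminal} and Proposition \ref{prop:lift}, whose proofs do not depend on it.

\subsection{Quotients of terminal varieties}
Write $H:=\mathrm{GL}_n$. Invariants of a reductive group on an affine variety are finitely generated \cite{Nag64,Hab75}, and the quotient of $H$ by a reductive subgroup is affine \cite{Ric77}. If $G\subseteq H$ is geometrically reductive, then $H/G^\circ_{\mathrm{red}}\to H/G$ is finite and surjective. So $H/G$ is affine too, by Chevalley's theorem.

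\begin{situation}\label{sit:W}
Let $H$ act on a smooth affine variety $W$. Assume that for some $r\geq1$ there are
\begin{itemize}
\item a unit $\chi\in\cO(W)^\times$ with $\chi(h.w)=\det(h)^{-r}\chi(w)$;
\item a nowhere vanishing $H$-invariant $r$-canonical form $\theta$ on $W$.
\end{itemize}
Let $H$ act on $\Mat_{n\times N}$ by left multiplication, and put $Y_N:=(W\times\Mat_{n\times N})\git H$.
\end{situation}

Proposition \ref{prop:terminal} states that for $N\gg0$ we have $rK_{Y_N}\sim0$, and $Y_N\times\Sigma$ is terminal for every smooth variety $\Sigma$.

\begin{theorem}\label{thm:universal}
Let a geometrically reductive group scheme $G$ act on a smooth affine variety $S$. Then there is a finitely generated normal graded domain $A=\bigoplus_{i\geq0}A_i$ with $A_0=\cO(S)^G$, such that $Y=\Spec A$ is terminal and $K_Y\sim0$. Moreover, $Y\times\Sigma$ is terminal for every smooth variety $\Sigma$.
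\end{theorem}
\begin{proof}
Choose a closed embedding $G\subseteq\mathrm{SL}_n\subseteq H$, and put $W_0:=H\times^GS$. This scheme is affine over $H/G$, hence affine. The map $H\times S\to W_0$ is faithfully flat, so $W_0$ is a smooth variety. We have $\cO(W_0)^H=\cO(S)^G$.

Let $W\to W_0$ be the total space of the canonical bundle. The differential of the tautological form is a nowhere vanishing $H$-invariant top form $\theta$ on $W$. The function $\det^{-1}$ on $H/G$ pulls back to a unit $\chi$ on $W$. So we are in Situation \ref{sit:W} with $r=1$.

Take $Y=Y_N$ with $N\gg0$. By Proposition \ref{prop:terminal}, it has the stated singularities and $K_Y\sim0$. Finally, $W\times\Mat_{n\times N}$ is an $H$-equivariant vector bundle over $W_0$. The degree along its fibres grades $A=\cO(Y)$, and $A_0=\cO(W_0)^H$.
\end{proof}

\begin{corollary}\label{cor:noBoutot}
Let $\Gamma$ be a connected reductive group of positive dimension, for example $\Gm$. Then $\Gamma$ acts on a terminal affine variety whose quotient is the surface $Z$ of Example \ref{ex:surface}. In particular, the theorems of \cite{BGLM24} and \cite{Zhu24} fail for tori in every positive characteristic, and so do their log canonical analogues.
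\end{corollary}
\begin{proof}
Theorem \ref{thm:universal}, applied to Example \ref{ex:surface}, gives $Y$ with $Y\git\Gm=Z$. Choose a subgroup $\Gm\subseteq\Gamma$. The affine variety $\Gamma\times^{\Gm}Y$ is a Zariski locally trivial bundle over $\Gamma/\Gm$ with fibre $Y$, so it is terminal. Its quotient by $\Gamma$ is $Z$. Now use Example \ref{ex:notlc}.
\end{proof}

\begin{corollary}\label{cor:MFS}
There is a Mori fibre space $P\to Z$ such that $P$ is terminal and $\mathbb{Q}$-factorial, and $P\to Z$ is a projective bundle over $Z\setminus\{0\}$.
\end{corollary}
\begin{proof}
Let $\alpha_p$ act on $V=\Bbbk^2$ by the matrices $\left(\begin{smallmatrix}1&\epsilon\\0&1\end{smallmatrix}\right)$. Write $\mathbb{P}$ for the space of lines, and put
\[
P:=\big(\mathbb{A}^2\times\mathbb{P}(V^{\oplus N})\big)/\alpha_p.
\]
The quotient map is finite and purely inseparable with smooth source. So $P$ is normal and $\mathbb{Q}$-factorial, and it is projective over $Z$ with connected fibres and relative Picard number one. Over $Z\setminus\{0\}$ the representation $V^{\oplus N}$ descends to a vector bundle, and $P$ is its projectivisation. Hence $-K_P$ is relatively ample.

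It remains to prove that $P$ is terminal for $N\gg0$. Let $\mathcal{E}=V\otimes\cO(1)$ on $\mathbb{A}^2\times\mathbb{P}(V)$. The open subset of $\mathbb{A}^2\times\mathbb{P}(V^{\oplus N})$ where a given component is non-zero is the total space of $\mathcal{E}^{\oplus(N-1)}$. Stabilisers act faithfully on the fibres of $\mathcal{E}$, so $\alpha_p$ acts freely on its frame bundle. Let $\widetilde{W}$ be the quotient of the frame bundle. It is a smooth $\mathrm{GL}_2$-variety.

Equivariant line bundles on $\widetilde{W}$ correspond to $\alpha_p$-linearised line bundles on $\mathbb{A}^2\times\mathbb{P}(V)$. Consider the two given by the canonical bundle of $\widetilde{W}$ and by the character $\det$. Cover $\mathbb{A}^2\times\mathbb{P}(V)$ by finitely many affine opens $U$ on which both underlying line bundles are trivial. Each $U$ is $\alpha_p$-stable, and the $p$-th power of a trivialising section is invariant. So the part $W\subseteq\widetilde{W}$ over $U$ is in Situation \ref{sit:W} with $r=p$. The quotient of the total space of $\mathcal{E}^{\oplus(N-1)}|_U$ by $\alpha_p$ is the corresponding variety $Y_{N-1}$. These varieties cover $P$, and Proposition \ref{prop:terminal} applies.
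\end{proof}

\begin{corollary}\label{cor:vectors}
Let $G\subseteq\mathrm{GL}(V)$ be a finite group scheme, or let $G\subseteq\mathrm{SL}(V)$ be a reductive group. Then $V^{\oplus N}\git G$ is terminal for all $N\gg0$.
\end{corollary}
\begin{proof}
Take $H=\mathrm{GL}(V)$ and $W=H/G$, so that $Y_N=V^{\oplus N}\git G$. The canonical bundle of $W$ is associated with a character of $G$. This character has finite order: this is clear if $G$ is finite, and for reductive $G$ it is, up to inversion, the determinant of the adjoint representation. The character $\det|_G$ also has finite order. So Situation \ref{sit:W} holds for a suitable $r$.
\end{proof}

\begin{remark}
For a finite group of order divisible by $p$, the varieties of Corollary \ref{cor:vectors} are not Cohen--Macaulay for $N\gg0$, by Kemper \cite{Kem99}. We also note that the dimensions in Corollary \ref{cor:noBoutot} and Corollary \ref{cor:MFS} depend on $p$. We make no claim about a fixed dimension and $p\gg0$.
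\end{remark}

\subsection{Flat descent}

\begin{theorem}\label{thm:flat}
In Situation \ref{sit:descent}, assume that $f$ is faithfully flat. Then:
\begin{itemize}
\item[(i)] $X$ is log canonical;
\item[(ii)] $\lct(X;\mathfrak{a})\geq\lct(Y,\Delta;\mathfrak{a}\cO_Y)$ for every non-zero coherent ideal $\mathfrak{a}\subseteq\cO_X$;
\item[(iii)] if $\lct(Y,\Delta;\mathfrak{b})>0$ for every non-zero coherent ideal $\mathfrak{b}\subseteq\cO_Y$, then $X$ is klt.
\end{itemize}
The hypothesis of (iii) holds if $(Y,\Delta)$ is klt and has a log resolution.
\end{theorem}
\begin{proof}
Let $E$ be a divisor over $X$, and let $\gamma$ be a real number with $0\leq\gamma\leq\lct(Y,\Delta;\mathfrak{a}\cO_Y)$. For $\varepsilon>0$, Proposition \ref{prop:lift} gives a divisorial valuation $v$ with a centre on $Y$ such that
\[
A_X(E)+\varepsilon\geq A_{Y,\Delta}(v)\geq\gamma\,v(\mathfrak{a}\cO_Y)\geq\gamma\big(\ord_E(\mathfrak{a})-\varepsilon\big).
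\]
Letting $\varepsilon\to0$ gives $A_X(E)\geq\gamma\ord_E(\mathfrak{a})$. The case $\gamma=0$ is (i), and the general case is (ii). For (iii), take for $\mathfrak{a}$ the ideal of the centre of $E$.

Finally, let $Y'$ be a log resolution of a klt pair $(Y,\Delta)$. Then $A_{Y,\Delta}\geq\kappa A_{Y'}$ for some $\kappa>0$, and non-zero ideals on the smooth variety $Y'$ have positive threshold. This proves the last sentence.
\end{proof}

\section{Adding vectors}\label{sec:vectors}

We work in Situation \ref{sit:W}, with $N>n$. Put $A:=\cO(W\times\Mat_{n\times N})^H$. It is a finitely generated normal domain, and $Y_N=\Spec A$.

\subsection{Charts and the canonical form}
For a set $I$ of $n$ columns, let $M_I$ be the corresponding square submatrix of $M\in\Mat_{n\times N}$. Define
\[
D_I:=\chi(w)\det(M_I)^r\in A,\qquad U_I:=\Spec A[D_I^{-1}].
\]
Put $w_I:=M_I^{-1}.w$, and let $Q_I$ be the matrix $M_I^{-1}M$ with its identity block deleted. Then
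\[
(w_I,Q_I):U_I\xrightarrow{\ \sim\ }W\times\Mat_{n\times(N-n)},\qquad\chi(w_I)=D_I.
\]
In particular, $U:=\bigcup_IU_I$ is smooth. Let $\mathrm{d}Q_I$ be the wedge product of the differentials of the entries of $Q_I$. On $U_I$ we have the nowhere vanishing $r$-canonical form
\[
\sigma_I:=D_I^N\cdot\theta(w_I)\boxtimes(\mathrm{d}Q_I)^r.
\]

\begin{lemma}\label{lem:form}
The forms $\sigma_I$ agree up to sign, and their divisor on $Y_N$ is zero.
\end{lemma}
\begin{proof}
On $U_I\cap U_J$, the matrix $g=M_I^{-1}M_J$ is a function of $Q_I$, and $w_J=g^{-1}.w_I$. The matrices $Q_I$ and $Q_J$ are standard charts of the Grassmannian, whose canonical bundle is $\cO(-N)$. Thus
\[
\mathrm{d}Q_J=\pm\det(g)^{-N}\mathrm{d}Q_I,\qquad D_J=\det(g)^rD_I.
\]
The Jacobian of the change of charts is block triangular, and $\theta$ is $H$-invariant. Hence $\sigma_J=\pm\sigma_I$.

It remains to see that $Y_N\setminus U$ contains no divisor. The preimage of $U$ in $W\times\Mat_{n\times N}$ is the locus where $M$ has rank $n$. Its complement has codimension $N-n+1\geq2$, so $\cO(U)=A$. On the other hand, for each prime divisor of the normal affine variety $Y_N$, there is a rational function with a pole along that divisor and along no other. So no prime divisor lies outside $U$.
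\end{proof}

\subsection{Statement and proof}
The form $\sigma_I$ contains the factor $D_I^N$. The point of the proof is that the poles of the remaining factor are bounded independently of $N$.

\begin{proposition}\label{prop:terminal}
In Situation \ref{sit:W}, there is $N_0\geq n$ with the following property. For all $N>N_0$ we have $rK_{Y_N}\sim0$, and $Y_N\times\Sigma$ is terminal for every smooth variety $\Sigma$.
\end{proposition}
\begin{proof}
Choose generators $f_1,\dots,f_s$ of $\cO(W)$. Choose $m\geq0$ such that each function $\det(h)^{rm}f_i(h^{-1}.w)$ on $H\times W$ extends to $\Mat_{n\times n}\times W$. Put
\[
B:=\Bbbk[\chi,\chi^mf_1,\dots,\chi^mf_s]\subseteq\cO(W).
\]
The function $(\chi^mf_i)(w_I)=\chi(w)^m\det(M_I)^{rm}f_i(M_I^{-1}.w)$ is regular and invariant on $W\times\Mat_{n\times N}$. Hence
\begin{equation}\label{eq:B}
b(w_I)\in A\qquad\text{for all }b\in B\text{ and all }I.
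\end{equation}
Since $B[\chi^{-1}]=\cO(W)$, there is $N_0\geq n$ such that $\chi^{N_0}\theta$ lies in the image of $(\Omega^{\dim W}_{B/\Bbbk})^{\otimes r}$. Neither $B$ nor $N_0$ depends on $N$.

Let $N>N_0$. Lemma \ref{lem:form} gives $rK_{Y_N}\sim0$, and shows that the discrepancy of a divisor $E$ over $Y_N$ is $\frac1r\ord_E(\sigma_I)$ for any $I$. If $E$ is exceptional and its centre meets the smooth open set $U$, this number is positive.

Suppose that the centre of $E$ is disjoint from $U$. Then $\ord_E(D_I)>0$ for all $I$. Choose $I$ for which this order is minimal. By Cramer's rule, the $r$-th power of each entry of $Q_I$ is $\pm D_J/D_I$ for some $J$. So the entries of $Q_I$ are regular along $E$. By \eqref{eq:B}, so are the functions $b(w_I)$ for $b\in B$. It follows that the form
\[
D_I^{N_0-N}\sigma_I=(\chi^{N_0}\theta)(w_I)\boxtimes(\mathrm{d}Q_I)^r
\]
is regular along $E$. Therefore
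\[
\ord_E(\sigma_I)\geq(N-N_0)\ord_E(D_I)>0.
\]
This proves that $Y_N$ is terminal.

For $Y_N\times\Sigma$, we may assume that $\Sigma$ has a nowhere vanishing top form $\omega$. The same argument then applies to $\sigma_I\boxtimes\omega^r$.
\end{proof}

\section{Lifting valuations}\label{sec:lifting}

An arbitrary extension of $\ord_E$ to $\Bbbk(Y)$ can have large log discrepancy. We therefore extend the filtration defined by $\ord_E$. Flatness preserves the inequality of Lemma \ref{lem:cartier} for this filtration, and we then extract a valuation with the same inequality.

\subsection{From seminorms to valuations}
The use of a minimal seminorm below follows the proof that the spectrum of a Banach ring is non-empty \cite[\S1.2]{Ber90}, with the smoothing operations of \cite[\S1.3.2]{BGR84}. The first step is modelled on the conductor argument which extends Frobenius splittings to the normalisation \cite[\S1.2]{BK05}.

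\begin{lemma}\label{lem:zorn}
Let $\Spec T$ be a normal affine variety, and let $\varphi:T\to T$ be a non-zero $q^{-1}$-linear map. Let $0\neq h\in T$ be such that $T_h$ is regular and $\dv\eta_\varphi=0$ on $\Spec T_h$. Let $\|\cdot\|\leq1$ be a seminorm on $T$, and let $C>0$. Assume that
\[
\|\varphi(t)\|^q\leq C\|t\|\quad\text{for all }t\in T,\qquad\rho:=\lim_{i\to\infty}\|h^i\|^{1/i}>0.
\]
Then there is a valuation $w$ on $\Frac T$ such that
\[
w\geq-\log\|\cdot\|\text{ on }T,\qquad w(h)=-\log\rho,\qquad A_{\eta_\varphi}(w)\leq\frac{\log C}{q-1}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the set of seminorms $\nu\leq\|\cdot\|$ on $T$ such that
\[
\nu(\varphi(t))^q\leq C\nu(t)\quad\text{for all }t\in T,\qquad\nu(h^i)\geq\rho^i\quad\text{for all }i\geq0.
\]
It contains $\|\cdot\|$, and it is closed under pointwise infima of chains. By Zorn's lemma it has a minimal element $\nu$.

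\emph{Step 1: $\nu$ is power-multiplicative.} Put $\nu_{\mathrm{sp}}(t):=\lim_i\nu(t^i)^{1/i}$. This is a seminorm with $\nu_{\mathrm{sp}}\leq\nu$ and $\nu_{\mathrm{sp}}(h^i)\geq\rho^i$. We check the inequality for $\varphi$. Fix $s\in T$ and $\lambda>\nu_{\mathrm{sp}}(s)$, and put
\[
\nu'(t):=\sup_{j\geq0}\lambda^{-j}\nu(s^jt)<\infty.
\]
Then $\nu\leq\nu'$, the function $\nu'$ is submultiplicative, and $\nu'(st)\leq\lambda\nu'(t)$. Since $s^j\varphi(t)=\varphi(s^{qj}t)$, we also have $\nu'(\varphi(t))^q\leq C\nu'(t)$. Hence
\[
\nu'(\varphi(s)\,t)^q=\nu'(\varphi(st^q))^q\leq C\lambda\,\nu'(t)^q\qquad\text{for all }t\in T.
\]
By induction, $\nu(\varphi(s)^i)\leq(C\lambda)^{i/q}\nu'(1)$. So $\nu_{\mathrm{sp}}(\varphi(s))^q\leq C\lambda$. Letting $\lambda$ decrease to $\nu_{\mathrm{sp}}(s)$ shows that $\nu_{\mathrm{sp}}\in\mathcal{S}$. By minimality, $\nu=\nu_{\mathrm{sp}}$. In particular $\nu(h)=\rho$.

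\emph{Step 2: $\nu$ is multiplicative.} For $s\in T$ with $\nu(s)>0$, define the decreasing limit
\[
\nu_s(t):=\lim_{i\to\infty}\nu(s^it)/\nu(s)^i.
\]
It is a seminorm with $\nu_s\leq\nu$ and $\nu_s(st)=\nu(s)\nu_s(t)$. The identity $s^i\varphi(t)=\varphi(s^{qi}t)$ gives $\nu_s(\varphi(t))^q\leq C\nu_s(t)$.

By Step 1, $\nu_h(h^j)=\rho^j$. So $\nu_h\in\mathcal{S}$ and $\nu_h=\nu$, which means that $\nu(ht)=\rho\,\nu(t)$ for all $t$. It follows that $\nu_s(h^j)=\rho^j$ for every $s$ with $\nu(s)>0$. Again $\nu_s=\nu$, so $\nu(st)=\nu(s)\nu(t)$. This equality is clear when $\nu(s)=0$.

\emph{Step 3: $\nu$ has zero kernel.} The kernel is a prime ideal $\mathfrak{p}$ with $h\notin\mathfrak{p}$ and $\varphi(\mathfrak{p})\subseteq\mathfrak{p}$. Then $\varphi$ preserves $\mathfrak{p}T_{\mathfrak{p}}$. By the choice of $h$, so does every $q^{-j}$-linear map $T_{\mathfrak{p}}\to T_{\mathfrak{p}}$. The regular local ring $T_{\mathfrak{p}}$ is free over its subring of $q^j$-th powers, and the coordinates in a basis give such maps. Hence $\mathfrak{p}T_{\mathfrak{p}}\subseteq\mathfrak{p}^{[q^j]}T_{\mathfrak{p}}$ for all $j$, and $\mathfrak{p}=0$.

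Thus $w=-\log\nu$ extends to a valuation on $\Frac T$. Every fraction has the form $t/s^q$ with $s,t\in T$, so the inequality for $\varphi$ holds on $\Frac T$. Lemma \ref{lem:cartier} gives the bound on $A_{\eta_\varphi}(w)$.
\end{proof}

\subsection{Statement and proof}

\begin{proposition}\label{prop:lift}
In Situation \ref{sit:descent}, assume that $f$ is faithfully flat. Let $E$ be a divisor over $X$, let $\mathfrak{a}\subseteq\cO_X$ be a non-zero coherent ideal, and let $\varepsilon>0$. Then there is a divisorial valuation $v$ on $\Bbbk(Y)$, with a centre on $Y$, such that
\[
A_{Y,\Delta}(v)\leq A_X(E)+\varepsilon,\qquad v(\mathfrak{a}\cO_Y)\geq\ord_E(\mathfrak{a})-\varepsilon.
\]
\end{proposition}
\begin{proof}
Shrink $X$ around the generic point $\xi$ of the centre of $E$, and shrink $Y$ around a point over $\xi$. We may then assume the following.
\begin{itemize}
\item $X=\Spec R$ and $Y=\Spec T$, where $T$ is flat over $R$ and $\xi\in f(Y)$.
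\item There are $r$-canonical forms $\sigma_X$ on $X$ and $\sigma$ on $Y$ with $\dv\sigma_X=0$ and $\dv\sigma=-r\Delta$.
\end{itemize}
Put $\mu:=A_X(E)$ and $I_\lambda:=\{s\in R:\ord_E(s)\geq\lambda\}$ for $\lambda\in\mathbb{R}$. Define a seminorm on $T$ by
\[
\|t\|:=\inf\{\exp(-\lambda):t\in I_\lambda T\}\leq1.
\]

\emph{Step 1: a lower bound.} Let $\cO_E$ be the valuation ring of $E$. By flatness, $T\otimes_R\cO_E$ is a noetherian subring of $\Frac T$. A uniformiser of $\cO_E$ is not a unit in it, because $\xi\in f(Y)$. So there is a valuation $w_0$ on $\Frac T$ which is non-negative on $T$ and restricts to $\ord_E$. Since $w_0\geq\lambda$ on $I_\lambda T$, we get
\begin{equation}\label{eq:lower}
\lim_{i\to\infty}\|t^i\|^{1/i}\geq\exp(-w_0(t))>0\qquad\text{for all }0\neq t\in T.
\end{equation}

\emph{Step 2: compatibility with $q^{-1}$-linear maps.} Let $\psi:R\to R$ be non-zero and $q^{-1}$-linear. Then $\dv\eta_\psi\leq0$, so $\sigma_X^{q-1}/\eta_\psi^r\in R$. By \eqref{eq:change} we have $A_{\eta_\psi}(\ord_E)\leq\mu$, and Lemma \ref{lem:cartier} gives
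\[
\psi(I_\lambda)\subseteq I_{\lambda'},\qquad\lambda':=\frac{\lambda-(q-1)\mu}{q}.
\]
Now let $\varphi:T\to T$ be $q^{-1}$-linear, with $q=p^e$, and let $t\in T$. The map $s\mapsto\varphi(st)$ belongs to $\Hom_R(F^e_*R,T)$. Since $F^e_*R$ is finitely presented and $T$ is flat,
\[
\Hom_R(F^e_*R,T)=\Hom_R(F^e_*R,R)\otimes_RT.
\]
So there are $q^{-1}$-linear maps $\psi_i:R\to R$ and elements $t_i\in T$ with $\varphi(st)=\sum_i\psi_i(s)t_i$ for all $s\in R$. It follows that $\varphi(I_\lambda T)\subseteq I_{\lambda'}T$. Hence
\begin{equation}\label{eq:compatible}
\|\varphi(t)\|^q\leq\exp\big((q-1)\mu\big)\,\|t\|\qquad\text{for all }t\in T.
\end{equation}

\emph{Step 3: the choice of $\varphi$.} The index $r$ may be divisible by $p$, so we perturb $\sigma$. Since $Y$ is affine, there is a non-zero rational top form $\omega$ with $\dv\omega\leq-\Delta$. Then $g:=\sigma/\omega^r$ lies in $T$. Choose $0\neq h\in gT$ such that $T_h$ is regular and $\dv\sigma=\dv\omega=0$ on $\Spec T_h$. These choices do not depend on $q$.

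Write $q-1=rm+j$ with $0\leq j<r$. Let $\varphi$ be the $q^{-1}$-linear map with $\eta_\varphi=\sigma^m\omega^j$. Its divisor is at most $-(q-1)\Delta\leq0$, so $\varphi(T)\subseteq T$. By \eqref{eq:lower} and \eqref{eq:compatible}, Lemma \ref{lem:zorn} applies. It gives a valuation $w$ with
\[
w\geq0\text{ on }T,\qquad w\geq\ord_E\text{ on }R,\qquad w(h)\leq w_0(h),\qquad A_{\eta_\varphi}(w)\leq\mu.
\]
We have $\sigma^{q-1}/\eta_\varphi^r=g^j$ and $0\leq w(g)\leq w(h)$. So \eqref{eq:change} gives
\[
A_\sigma(w)=A_{\eta_\varphi}(w)+\frac{j\,w(g)}{r(q-1)}\leq\mu+\frac{w_0(h)}{q-1}.
\]
Take $q$ so large that the last term is less than $\varepsilon/2$.

Finally, apply Proposition \ref{prop:approx} to $w$, with tolerance $\varepsilon/2$ and with a finite set containing generators of the algebra $T$ and of the ideal $\mathfrak{a}$. The resulting divisorial valuation $v$ is non-negative on $T$ and satisfies both inequalities.
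\end{proof}

\appendix
\section{Divisorial approximation}

Let $L$ be a function field of dimension $d\geq1$, and let $w$ be a valuation on $L$.

\subsection{Approximation of values}
We first recall the standard density of divisorial valuations, in the form that we need.

\begin{lemma}\label{lem:dense}
Let $\mathcal{F}\subseteq L^\times$ be finite. There are $\mathbb{Q}$-valued divisorial valuations $w'$, arbitrarily close to $w$ on $\mathcal{F}$, such that $w'(t)\geq0$ for all $t\in\mathcal{F}$ with $w(t)\geq0$.
\end{lemma}
\begin{proof}
If $w$ vanishes on $\mathcal{F}$, take the trivial valuation. Otherwise, choose a pointed rational polyhedral cone $\mathcal{C}\subseteq\mathbb{R}^{\mathcal{F}}$ containing $w|_{\mathcal{F}}$. We can arrange that its non-zero vectors have directions as close to $w|_{\mathcal{F}}$ as we wish, and that they satisfy the required sign conditions.

The Laurent monomials in $\mathcal{F}$ with exponents in the dual cone generate a finitely generated subalgebra of the valuation ring of $w$. Enlarge it, inside that ring, to a finitely generated normal algebra $R$ with fraction field $L$. One of the monomials has positive value, so it vanishes along a prime divisor $E\subseteq\Spec R$. Then $\ord_E|_{\mathcal{F}}\in\mathcal{C}\setminus\{0\}$. Take for $w'$ a suitable rational multiple of $\ord_E$.
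\end{proof}

\subsection{Approximation of log discrepancies}
Lemma \ref{lem:dense} gives no upper bound for $A_\sigma(w')$. To obtain one, we replace $w'$ by the Gauss valuation of a polydisc around it.

\begin{proposition}\label{prop:approx}
Let $\sigma$ be a non-zero $r$-canonical form with $A_\sigma(w)<\infty$. Let $\mathcal{F}\subseteq L^\times$ be finite, and let $\varepsilon>0$. Then there is a divisorial valuation $v$ such that:
\begin{itemize}
\item $A_\sigma(v)<A_\sigma(w)+\varepsilon$;
\item $|v(t)-w(t)|<\varepsilon$ for all $t\in\mathcal{F}$;
\item $v(t)\geq0$ for all $t\in\mathcal{F}$ with $w(t)\geq0$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a rational number $\delta>0$ such that $\kappa:=2dp\delta$ satisfies $d\kappa<\varepsilon/2$. Choose a $p$-basis $x$ such that $g:=\sigma/(\dlog x)^r$ satisfies $w(g)/r>A_\sigma(w)-\delta$. Add $g$ to $\mathcal{F}$.

\emph{Step 1: Taylor series converge.} For every $p$-basis $x'$ we have $w(\dlog x'/\dlog x)>-\delta$. Put $\vartheta_i:=x_i\,\partial/\partial x_i$. If $\vartheta_it\neq0$, replacing $x_i$ by $t$ gives a $p$-basis $x'$ with $\dlog x'/\dlog x=\vartheta_it/t$. Hence
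\[
w(\vartheta_it)\geq w(t)-\delta\qquad\text{for all }t\in L.
\]
For $q=p$, the term of index $\alpha$ in \eqref{eq:expansion} is obtained from $t$ by the operator $\prod_i\big(1-(\vartheta_i-\alpha_i)^{p-1}\big)$. This operator lowers $w$ by at most $d(p-1)\delta$. Applying this repeatedly to the coefficients $t_\alpha$, we get for every power $q$ of $p$
\begin{equation}\label{eq:terms}
w(t_\alpha^qx^\alpha)\geq w(t)-d(q-1)\delta.
\end{equation}

The extension $L/\Bbbk(x)$ is finite and separable. So there is a unique $\Bbbk$-algebra map
\[
\tau:L\to L[[z_1,\dots,z_d]],\qquad\tau(t)=\sum_\beta\tau_\beta(t)z^\beta,
\]
with $\tau_0=\mathrm{id}$ and $\tau(x_i)=\tilde{x}_i:=x_i(1+z_i)$. For $\beta\neq0$, choose a power $q$ of $p$ with $|\beta|<q\leq p|\beta|$. Since $\tau(t_\alpha^q)\equiv t_\alpha^q$ modulo $(z_1^q,\dots,z_d^q)$, we have $\tau_\beta(t)=\sum_\alpha\binom{\alpha}{\beta}t_\alpha^qx^\alpha$. By \eqref{eq:terms},
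\[
w(\tau_\beta(t))+\kappa|\beta|\geq w(t)+dp\delta|\beta|.
\]
Define the Gauss valuation $\tilde{w}\big(\sum c_\beta z^\beta\big):=\min_\beta\big(w(c_\beta)+\kappa|\beta|\big)$. We have shown that each series $\tau(t)$ converges for $\tilde{w}$, and that
\begin{equation}\label{eq:constant}
\tilde{w}(\tau(t)-t)>w(t)\qquad\text{for all }t\in L^\times.
\end{equation}

\emph{Step 2: finitely many inequalities.} Write $L=\Bbbk(x,y)$, and let $P$ be an irreducible polynomial over $\Bbbk$ with $P(x,y)=0$. Let $P'$ be its derivative in the last variable, so that $P'(x,y)\neq0$. Choose a finite set $\mathcal{G}$ of polynomials over $\Bbbk$, non-zero at $(x,y)$, which contains $P'$ and a numerator and denominator for each element of $\mathcal{F}$.

Let $y_n\in L[z]$ be the truncation of $\tau(y)$ in degree $n$. For $G\in\mathcal{G}\cup\{P\}$, expand in a new variable $u$:
\[
G(\tilde{x},y_n+u)=\sum_jG_ju^j,\qquad G_j\in L[z].
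\]
Note that $P_1=(P')_0$. There is $M>0$, independent of $n$, such that
\begin{equation}\label{eq:open1}
\tilde{w}(G_j)>-M\ \ (G\in\mathcal{G}\cup\{P\},\ j\geq0),\qquad|w(G(x,y))|<M\ \ (G\in\mathcal{G}).
\end{equation}
As $n\to\infty$, the polynomial $G_0$ converges to $\tau(G(x,y))$. By \eqref{eq:constant}, we can fix $n$ such that
\begin{equation}\label{eq:open2}
\tilde{w}(P_0)>5M,\qquad\tilde{w}\big(G_0-G(x,y)\big)>w(G(x,y))\ \ (G\in\mathcal{G}).
\end{equation}

The inequalities \eqref{eq:open1} and \eqref{eq:open2} are strict, and they involve the values of $w$ on finitely many elements of $L$. By Lemma \ref{lem:dense}, they also hold for some $\mathbb{Q}$-valued divisorial valuation $w'$ and its Gauss extension $\tilde{w}'$, with the same $\kappa$. We choose $w'$ within $\varepsilon/2$ of $w$ on $\mathcal{F}$, and with the required signs.

\emph{Step 3: the valuation $v$.} Let $\widehat{L}$ be the completion of $L(z)$ for $\tilde{w}'$. We claim that $\sum_jP_ju^j$ has a root $u_0\in\widehat{L}$ with $\tilde{w}'(u_0)>4M$. If $P_0=0$, take $u_0=0$. Otherwise, we have $|\tilde{w}'(P_1)|<M$ and $\tilde{w}'(P_0/P_1)>4M$. Substituting $u=(P_0/P_1)u'$ and dividing by $P_0$ gives
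\[
1+u'+\sum_{j\geq2}\frac{P_j}{P_1}\Big(\frac{P_0}{P_1}\Big)^{j-1}u'^{\,j}.
\]
The coefficients in the sum have positive value, so Hensel's lemma proves the claim.

The elements $\tilde{x}_i$ are algebraically independent over $\Bbbk$. So $x\mapsto\tilde{x}$ and $y\mapsto y_n+u_0$ define a field embedding $\iota:L\to\widehat{L}$. Put $v:=\tilde{w}'\circ\iota$. For $G\in\mathcal{G}$, the difference $\iota(G(x,y))-G_0$ has value greater than $3M$. Together with \eqref{eq:open1} and \eqref{eq:open2}, this gives $v(G(x,y))=w'(G(x,y))$. Hence $v=w'$ on $\mathcal{F}$.

Since $\kappa$ is rational, $\tilde{w}'$ is divisorial on $L(z)$, and hence on the finite extension $L(z)(u_0)$. This field contains $\iota(L)$. The restriction of a divisorial valuation to a subfield containing $\Bbbk$ is again divisorial, possibly trivial. This follows from Abhyankar's inequality and Zariski's characterisation of divisorial valuations (see \cite[Lemma 4.1]{BHJ17}). So $v$ is divisorial.

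\emph{Step 4: the log discrepancy.} The derivation $\partial_i:=(1+z_i)\,\partial/\partial z_i$ lowers $\tilde{w}'$ by at most $\kappa$ on $L[z]$. It therefore extends to $\widehat{L}$ with the same bound. We have $\partial_i\circ\iota=\iota\circ\vartheta_i$ on $\Bbbk(x)$, and hence on $L$ by separability. Thus $v(\vartheta_it/t)\geq-\kappa$ for all $t\in L^\times$. For any $p$-basis $x'$ we obtain
\[
v\Big(\frac{\dlog x'}{\dlog x}\Big)=v\Big(\det\Big(\frac{\vartheta_ix'_j}{x'_j}\Big)\Big)\geq-d\kappa.
\]
Therefore
\[
A_\sigma(v)\leq\frac{v(g)}{r}+d\kappa<\frac{w(g)}{r}+\varepsilon\leq A_\sigma(w)+\varepsilon.\qedhere
\]
\end{proof}

\end{document}
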